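\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Rm}{\operatorname{Rm}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\ep}{\varepsilon}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{section}

\title[Ricci flow of non-collapsed three manifolds]{Ricci flow of non-collapsed three manifolds with a lower Ricci bound: a proof without volume convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of M.~Simon. A complete, non-collapsed three manifold with a lower Ricci bound, and with bounded curvature or mild control at infinity, has a Ricci flow on a uniform time interval with uniform estimates, and Gromov--Hausdorff limits of such manifolds are manifolds. The main simplification is in the proof that the flow stays non-collapsed. We replace the volume convergence theorem of Cheeger and Colding by an elementary inequality, which follows from the second variation of length and the invariance of Liouville measure. It shows that a unit ball loses at most $C\sqrt t$ of its volume in time $t$.
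\end{abstract}

\maketitle

\section{Introduction and statement of results}

A Ricci flow with initial metric $g_0$ is a smooth family of metrics satisfying
\[
\partial_t g(t)=-2\Ric(g(t)),\qquad g(0)=g_0 .
\]
We study it on connected manifolds without boundary, for complete initial metrics about which only the following is known quantitatively:
\begin{itemize}
\item[(a)] $\Ric(g_0)\geq -k$,
\item[(b)] $\vol B(x,1)\geq v_0$ for every $x\in M$.
\end{itemize}
Here $k$ and $v_0$ are positive constants. Gromov--Hausdorff limits of such spaces can have cone points. In dimension four they can fail to be manifolds, since the Eguchi--Hanson metric scales down to the cone over $\R P^3$. Anderson, Cheeger, Colding and Tian conjectured that this failure does not occur in dimension three (see \cite{ChCo}). Simon \cite{Si12} proved this by Ricci flow, under an assumption at infinity. We shall assume one of the following:
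\begin{itemize}
\item[(c)] $\sup_M|\Rm(g_0)|<\infty$,
\item[(c$'$)] for some $b\in M$ the function $\rho=d(b,\cdot)$ is smooth outside a compact set, and its Hessian is bounded above there.
\end{itemize}
The bounds in (c) and (c$'$) do not enter any of the estimates below. We write $d_t$, $B_t$ and $\vol_t$ for distance, balls and volume with respect to $g(t)$.

\begin{theo}\label{main}
Given $k,v_0>0$, there are $T,K>0$ with the following property. Let $(M^n,g_0)$, $n\in\{2,3\}$, be complete and satisfy {\rm(a)}, {\rm(b)} and one of {\rm(c)}, {\rm(c$'$)}. Then there is a complete Ricci flow $(M,g(t))_{t\in[0,T]}$ with initial metric $g_0$ such that, for $0<t\leq T$,
\begin{itemize}
\item[(a$_t$)] $\Ric(g(t))\geq -K$,
\item[(b$_t$)] $\vol_t B_t(x,1)\geq v_0/2$ for every $x\in M$,
\item[(c$_t$)] $|\Rm(g(t))|\leq K/t$,
\item[(d$_t$)] $d_s-K(\sqrt t-\sqrt s)\leq d_t\leq e^{K(t-s)}d_s$ for $0\leq s\leq t$,
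\item[(e$_t$)] $\Ric(g(t))\geq -K\delta$, if $\Ric(g_0)\geq-\delta$ for some $\delta\in[0,k]$.
\end{itemize}
\end{theo}

\begin{theo}\label{limit}
Let $(M_i^n,g_i)$ satisfy the hypotheses of Theorem \ref{main} with the same $n,k,v_0$. Suppose that $(M_i,g_i,x_i)$ converges to the complete metric space $(X,d_X,x)$ in the pointed Gromov--Hausdorff sense. Then a subsequence of the flows $(M_i,g_i(t),x_i)$ converges smoothly to a complete Ricci flow $(M,g(t),y)_{t\in(0,T]}$ satisfying {\rm(a$_t$)--(d$_t$)} at positive times, and
\begin{itemize}
\item[(i)] $(M,d_t,y)\to(X,d_X,x)$ in the pointed Gromov--Hausdorff sense as $t\searrow0$,
\item[(ii)] $X$ is homeomorphic to $M$, so it is a manifold, with a smooth structure that is unique up to diffeomorphism,
\item[(iii)] if the diameters of the $M_i$ are bounded, then $M_i$ is diffeomorphic to $X$ for all large $i$.
\end{itemize}
\end{theo}

\begin{coro}\label{nonneg}
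Suppose in addition that $\Ric(g_i)\geq-\delta_i$ with $\delta_i\searrow0$. Then $\Ric(g(t))\geq0$. If $n=3$, then $X$ is diffeomorphic to a quotient of $\R^3$, $S^2\times\R$ or $S^3$ by a freely acting group of standard isometries.
\end{coro}

\begin{rema}
These statements contain the main results of \cite{Si12}. Condition $(\tilde{\rm c})$ of that paper consists of (c$'$), with a uniform Hessian bound, and a restriction on the growth of the curvature. We need neither the uniformity nor the growth restriction.
\end{rema}

\section{Previous results}

In \cite{Si09}, Simon treated closed three manifolds of almost non-negative Ricci curvature, and in \cite{Si12} he proved the theorems above. His proof combines three a priori estimates: an upper curvature bound, a lower Ricci bound and a lower volume bound. The volume bound is obtained by contradiction, from Gromov's compactness theorem and the volume convergence theorem of Colding and Cheeger--Colding \cite{Co,ChCo}. The recent survey \cite{Si24} follows the same route.

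Hochard \cite{Ho} and Simon--Topping \cite{ST1,ST2} localised the theory. This removes all assumptions at infinity and proves the conjecture in full, which we do not attempt here. The volume step is again a separate argument by contradiction \cite[Lemma 2.3 and Section 11]{ST1}. Versions in higher dimensions are due to Bamler, Cabezas-Rivas and Wilking \cite{BCW} and to Lai \cite{La}. Bru\`e, Pigati and Semola \cite{BPS} obtain the manifold property without Ricci flow, using the structure theory of limit spaces and manifold recognition theorems.

Our volume estimate comes from a bound for $\int R$ over a ball, where $R$ is the scalar curvature. The idea of integrating the second variation inequality over the unit tangent bundle goes back to Green \cite{Gr}. Kong and Zhu \cite{KZ} recently used Liouville averages over minimizing segments to study volume growth. The closest estimate we know is due to Smith \cite{Sm}, who bounds $\int|\Ric|^q$ for $q<1/2$ under a lower Ricci bound, also starting from an inequality along geodesics. His theorem implies our Proposition \ref{key} with any exponent greater than $1/2$ in place of $1/2$, which would be enough for our purposes. We have not seen estimates of this kind used to prove that the flow stays non-collapsed.

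Much deeper $L^1$ bounds have just been obtained by Xu \cite{Xu}, for $\Ric\geq0$, and by Qin \cite{Qi}, in dimension three; the latter proof itself relies on local Ricci flow. None of the results in this section is used in our proofs.

\section{Methods and structure of this paper}\label{methods}

We keep Simon's scheme of three estimates, each of which uses the other two. The difficulty with volume is that $\frac{d}{dt}\vol_t U=-\int_U R$, while the available bound $R\leq C/t$ is not integrable in time. Our main observation is that a non-collapsed metric with $-k\leq\Ric\leq Q$ satisfies
\[
\int_{B(p,1)}R\leq C\sqrt Q .
\]
For $Q=C/t$ the right side is integrable. The proof, in Section \ref{volsec}, takes four short steps. It uses the same inequality along geodesics that is needed anyway for (d$_t$). As a result, the proof of Theorem \ref{main} involves no singular spaces and no Cheeger--Colding theory, and it contains only one compactness argument by contradiction.

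That argument, in Section \ref{upper}, is Simon's adaptation of an argument of Perelman, and we claim no novelty for it. Section \ref{lower} reduces Simon's pinching estimate to one algebraic identity. Section \ref{bounded} proves Theorem \ref{main} under (c), by extending the flow in geometrically growing time steps as in \cite{Ho,ST2}. Section \ref{conformal} prepares the case (c$'$). Simon deforms the metric on all of $M$, using iterated exponentials and a two-sided Hessian estimate. We instead send the boundary of a large ball to infinity, as Hochard \cite{Ho} does, which makes both tools unnecessary. Section \ref{appl} takes limits, following \cite{Si12}.

The existence proof quotes the following standard results. The only deep one is (F4), which is also used in \cite{Si12,ST1}.

\begin{itemize}
\item[(F1)] \emph{Bishop--Gromov comparison.} If $(M^n,g)$ is complete and $\Ric\geq-k$, there is $C=C(n,k)$ such that for $0<r\leq 1$ the volume density in polar coordinates is at most $Cr^{n-1}$ inside the cut locus, and
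\[
\vol B(x,r)\geq C^{-1}r^n\vol B(x,1),\qquad
\vol B(x,r)\geq \vol B(x,1)-C(1-r).
\]
\item[(F2)] \emph{Short time existence} \cite{Sh1}. A complete metric with $|\Rm|\leq\Lambda$ has a complete Ricci flow on $[0,\theta_0/\Lambda]$ with $|\Rm|\leq2\Lambda$, where $\theta_0=\theta_0(n)>0$.
\item[(F3)] \emph{Compactness} \cite{Ha95a,CGT}. Consider complete pointed Ricci flows on time intervals exhausting $(0,T]$ or $(-\infty,0]$. Suppose their curvatures are uniformly bounded on each compact interval, and the unit balls about the base points at the final time have volumes bounded below. Then a subsequence converges smoothly to a complete Ricci flow.
\item[(F4)] \emph{Volume growth of ancient solutions} \cite[Proposition 11.4]{Pe}. Consider a complete Ricci flow on $(-\infty,0]$ with bounded, non-negative curvature operator. If there is $v>0$ with $\vol_tB_t(x,r)\geq vr^n$ for all $x,t,r$, then the flow is flat.
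\item[(F5)] \emph{Local estimates}, used only for (c$'$). If a complete Ricci flow on $[0,T]$ has $|\Rm|\leq c/t$, and $|\Rm(g(0))|\leq r^{-2}$ on $B_0(x,r)$, then $|\Rm|(x,t)\leq C(n,c)r^{-2}$ (\cite[Theorem 3.1]{Ch}; see also \cite{Si08}). Local bounds on the curvature of a flow, and on the curvature derivatives of its initial metric, give interior bounds on those derivatives up to $t=0$ (\cite{Sh1}, \cite[Chapter 14]{CCG}).
\end{itemize}

For $n\leq3$, the eigenvalues of $\Ric$ are at most $2|\Rm|$ in absolute value, and $|R|\leq6|\Rm|$. For $n=3$ we denote these eigenvalues by $\lambda\leq\mu\leq\nu$. With $\Box=\partial_t-\Delta$, Hamilton's evolution equations \cite{Ha82} give
\begin{equation}\label{evol}
\Box R=2|\Ric|^2,\qquad
\Box\lambda\geq\lambda(\mu+\nu),\qquad
\Box(-\nu)\geq-\nu(\lambda+\mu)-(\lambda-\mu)^2 .
\end{equation}
The inequalities hold in the barrier sense. Appendix \ref{app} recalls this notion and the maximum principle that goes with it.

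\section{Bounding the curvature from above using Ricci and volume bounds}\label{upper}

In this section and the next, the dimension is two or three.

\begin{lemm}\label{curv}
For every $v>0$ there is $c=c(v)\geq1$ with the following property. Let $(M,g(t))_{t\in[0,T]}$, $T\leq1$, be a complete Ricci flow with bounded curvature. If $\Ric\geq-1$ and $\vol_tB_t(x,1)\geq v$ for all $x$ and $t$, then $t|\Rm|\leq c$.
\end{lemm}

\begin{proof}
Otherwise there are such flows $g_i(t)$ for which the finite numbers $A_i=\sup t|\Rm|$ tend to infinity. Choose $(x_i,t_i)$ so that $Q_i=|\Rm|(x_i,t_i)$ satisfies $t_iQ_i\geq A_i/2$. Then $Q_i\to\infty$, and $|\Rm|\leq4Q_i$ on $[t_i/2,t_i]$.

On $[-A_i/4,0]$ the flows $Q_ig_i(t_i+t/Q_i)$ have $|\Rm|\leq4$ and $\Ric\geq-1/Q_i$. By (F1), their balls of radius $r\leq\sqrt{Q_i}$ have volume at least $vr^n/C$. By (F3), a subsequence based at the points $x_i$ converges to a complete flow on $(-\infty,0]$. The limit is not flat, and it has $|\Rm|\leq4$, $\Ric\geq0$ and $\vol_tB_t(x,r)\geq vr^n/C$ for all $x,t,r$.

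This contradicts (F4), once we know that the curvature operator is non-negative. For $n=2$ that is clear. For $n=3$ it is well known, and can be checked as follows. We must show that $\sigma=R-2\nu=\lambda+\mu-\nu$, which is twice the least sectional curvature, is non-negative. Where $\sigma<0$ we have $\nu\geq-\sigma$, so \eqref{evol} gives
\[
\Box\sigma\geq-2\nu\sigma+4\lambda\mu\geq2\sigma^2 .
\]
For $t_0<0$ put $F=\sigma+(2(t-t_0)+\frac18)^{-1}$. Then $F\geq0$ at time $t_0$, and $\Box F\geq0$ where $F<0$. Hence $F\geq0$ on $[t_0,0]$ by Lemma \ref{max}. Now let $t_0\to-\infty$.
\end{proof}

\section{Bounding the Ricci curvature from below}\label{lower}

The quantity $1+tR$ in the next lemma comes from \cite{Si09,Si12}. We choose its coefficient so that the error terms cancel.

\begin{lemm}\label{pinch}
Let $(M,g(t))_{t\in[0,T]}$ be a complete Ricci flow with bounded curvature. If $\Ric(g(0))\geq-\delta$, where $\delta\geq0$ and $3\delta T\leq1$, then
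\[
\Ric(g(t))\geq-3\delta\,(1+tR).
\]
\end{lemm}

\begin{proof}
We may assume $n=3$, replacing a surface by its product with $\R$. The maximum principle gives $R\geq-3\delta$, so $P=1+tR\geq0$. Put
\[
\ep(t)=\frac{\delta}{1-2\delta t}\leq3\delta,\qquad F=\lambda+\ep P,\qquad m=\mu+\nu .
\]
Then $\ep'=2\ep^2$, and $F\geq0$ at $t=0$. Since $2|\Ric|^2\geq m^2$ and $R=\lambda+m$,
\[
\Box P\geq R+tm^2=mP+\lambda(1-tm).
\]
At a point where $F<0$ we have $\lambda<0$. Hence $tm\geq tR\geq-1$, and so $\lambda(1-tm)\geq2\lambda$. At such a point \eqref{evol} yields
\[
\Box F\geq\lambda m+2\ep^2P+\ep(mP+2\lambda)=(m+2\ep)F .
\]
As $m+2\ep$ is bounded, Lemma \ref{max} gives $F\geq0$.
\end{proof}

\section{Bounding the loss of distance and volume along minimizing geodesics}\label{volsec}

The dimension $n\geq2$ is arbitrary in this section. We begin with Hamilton's form of the second variation inequality \cite[Section 17]{Ha95}.

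\begin{lemm}\label{second}
If $\Ric\leq Q$ with $Q>0$, then every minimizing unit speed geodesic $\gamma:[0,l]\to M$ satisfies
\[
\int_0^l\Ric(\gamma',\gamma')\,ds\leq2n\sqrt Q .
\]
\end{lemm}

\begin{proof}
This is clear if $l\leq2/\sqrt Q$. Otherwise put $\phi(s)=\min\{1,\sqrt Q\,s,\sqrt Q\,(l-s)\}$. The second variation formula gives $\int\phi^2\Ric(\gamma',\gamma')\leq(n-1)\int(\phi')^2=2(n-1)\sqrt Q$. The upper bound on $\Ric$ gives $\int(1-\phi^2)\Ric(\gamma',\gamma')\leq2\sqrt Q$.
\end{proof}

In a non-collapsed manifold, a definite proportion of the directions at each point start long minimizing geodesics. This lets us integrate the lemma over a ball.

\begin{prop}\label{key}
Let $(M^n,g)$ be complete with $-k\leq\Ric\leq Q$, where $k\geq0$ and $Q\geq1$. Suppose $\vol B(x,1)\geq v>0$ for all $x$. Then for every $p\in M$,
\[
\int_{B(p,1)}(R+nk)\,dV\leq C(n,k,v)\sqrt Q .
\]
\end{prop}

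\begin{proof}
Let $SM$ be the unit tangent bundle and $\Phi_s$ the geodesic flow. The flow preserves the Liouville measure $d\mathcal L=d\xi\,dV$, where $d\xi$ is the standard measure on the fibres. Define
\[
h(\xi)=\Ric(\xi,\xi)+k\geq0,\qquad \xi\in SM .
\]
Let $\ell\in(0,1)$ be a number to be fixed in Step 1. Let $\A\subset SM$ be the closed set of those $\xi$ whose geodesic $\gamma_\xi$ is minimizing on $[0,\ell]$, and let $\A_x$ be its fibre over $x$.

\emph{Step 1: the fibres of $\A$ are large.} In a direction outside $\A_x$, the cut locus of $x$ is reached before distance $\ell$. Using polar coordinates and (F1),
\[
v\leq\vol B(x,1)\leq C(n,k)\,\bigl(|\A_x|+\ell^n\bigr).
\]
Fix $\ell=\ell(n,k,v)$ so that $C(n,k)\ell^n\leq v/2$. Then $|\A_x|\geq a$ for all $x$, where $a=a(n,k,v)>0$.

\emph{Step 2: the directions in $\A_x$ control the scalar curvature.} Choose $\beta=\beta(n,a)>0$ so that a band $\{|\langle\xi,e\rangle|<\beta\}$ in the unit sphere has measure at most $a/2$. Then $\int_{\A_x}\langle\xi,e\rangle^2\,d\xi\geq a\beta^2/2$ for every unit vector $e$. In an orthonormal eigenbasis of $\Ric$ we have $h(\xi)=\sum h_i\langle\xi,e_i\rangle^2$, with $h_i\geq0$ and $\sum h_i=R+nk$. Therefore
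\begin{equation}\label{fibre}
\int_{\A_x}h\,d\xi\geq\frac{a\beta^2}{2}\,\bigl(R(x)+nk\bigr).
\end{equation}

\emph{Step 3: an estimate along every orbit.} Let $H$ be equal to $h$ on $\A$ and to $0$ elsewhere. We claim that every $\xi\in SM$ satisfies
\begin{equation}\label{orbit}
\int_0^\ell H(\Phi_s\xi)\,ds\leq2n\sqrt Q+k .
\end{equation}
If $\Phi_s\xi\notin\A$ for all $s\in[0,\ell]$, the integral vanishes. Otherwise let $s_0$ be the first time in $[0,\ell]$ at which $\Phi_s\xi\in\A$. Since $h\geq0$, the integral is at most $\int_{s_0}^{s_0+\ell}h(\Phi_s\xi)\,ds$. But $\gamma_\xi$ is minimizing on $[s_0,s_0+\ell]$, so Lemma \ref{second} proves the claim.

\emph{Step 4: averaging.} Let $S_r$ be the part of $SM$ lying over $B(p,r)$. For $0\leq s\leq\ell$ we have $\Phi_{-s}S_1\subset S_2$, so invariance of $\mathcal L$ gives $\int_{S_1}H\,d\mathcal L\leq\int_{S_2}H\circ\Phi_s\,d\mathcal L$. We average over $s$ and use \eqref{fibre} and \eqref{orbit}:
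\[
\frac{a\beta^2}{2}\int_{B(p,1)}(R+nk)\,dV\leq\int_{S_1}H\,d\mathcal L\leq\frac{2n\sqrt Q+k}{\ell}\,\mathcal L(S_2).
\]
Finally, $\mathcal L(S_2)\leq C(n,k)$ by volume comparison.
\end{proof}

\begin{coro}\label{loss}
Let $(M^n,g(t))_{t\in[0,T]}$, $T\leq1$, be a complete Ricci flow with $-K\leq\Ric\leq K/t$, where $K\geq1$.
\begin{itemize}
\item[(i)] For $0<s\leq t$, and also for $s=0$ if the flow has bounded curvature,
\[
d_s-4n\sqrt K(\sqrt t-\sqrt s)\leq d_t\leq e^{K(t-s)}d_s .
\]
\item[(ii)] If $\vol_tB_t(x,1)\geq v>0$ for all $x$ and $t$, then
\[
\vol_tB_t(x,1)\geq\vol_0B_0(x,1)-C(n,K,v)\sqrt t .
\]
\end{itemize}
\end{coro}

\begin{proof}
(i) The lower Ricci bound gives $g(t)\leq e^{2K(t-s)}g(s)$ for $0\leq s\leq t$, which proves the upper estimate. The function $t\mapsto d_t(p,q)$ is locally Lipschitz on $(0,T]$, and continuous at $0$ if the curvature is bounded. Where it is differentiable, its derivative is $-\int_\gamma\Ric(\gamma',\gamma')$ for a minimizing geodesic $\gamma$ from $p$ to $q$. By Lemma \ref{second} this is at least $-2n\sqrt{K/t}$, and we integrate.

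(ii) Fix $t$ and put $U=B_0(x,e^{-Kt})$. For $0<s\leq t$ we have $U\subset B_s(x,1)$, so Proposition \ref{key} gives
\[
-\frac{d}{ds}\vol_sU=\int_UR\,dV_s\leq\int_{B_s(x,1)}(R+nK)\,dV_s\leq\frac{C}{\sqrt s}.
\]
Hence $\vol_tB_t(x,1)\geq\vol_tU\geq\vol_0U-2C\sqrt t$. By (F1), $\vol_0U\geq\vol_0B_0(x,1)-C(n,K)\,t$.
\end{proof}

\section{Non-collapsed three manifolds with bounded curvature}\label{bounded}

\begin{theo}\label{bc}
Theorem \ref{main} holds for initial metrics satisfying {\rm(a)}, {\rm(b)} and {\rm(c)}.
\end{theo}

\begin{proof}
The plan is to show that weak bounds on curvature and volume imply stronger ones, and that the stronger bounds let us lengthen the flow by a fixed factor while keeping the weak ones.

\emph{Normalisation.} By (F1) there is $v=v(k,v_0)>0$ with $\vol B(x,r)\geq4vr^n$ for all $x$ and all $r\leq1$. Take $c=c(v)$ from Lemma \ref{curv}, and define $\delta_0$ by $3\delta_0(1+24c)=1$. Multiply $g_0$ by $L=\max\{1,k/\delta_0\}$. The new initial metric satisfies
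\[
\Ric\geq-\delta_0,\qquad\vol B(x,1)\geq4v .
\]
For a complete flow of bounded curvature on $[0,t_0]$ starting from this metric, consider the following conditions, each required for all $x$ and $t$:
\begin{align*}
&\text{(W)}\qquad t|\Rm|\leq4c,\quad\vol_tB_t(x,1)\geq v;\\
&\text{(S)}\qquad\ t|\Rm|\leq c,\quad\ \,\vol_tB_t(x,1)\geq2v,\quad\Ric\geq-1 .
\end{align*}

\emph{Improvement.} Suppose (W) holds and $t_0\leq1$. Then $tR\leq24c$, so Lemma \ref{pinch} gives $\Ric\geq-1$. Lemma \ref{curv} now gives $t|\Rm|\leq c$. Corollary \ref{loss}(ii), with $K=2c$, then gives $\vol_tB_t(x,1)\geq4v-C(v)\sqrt t$. So there is $\tau=\tau(v)\in(0,1]$ such that (W) implies (S) whenever $t_0\leq\tau$.

\emph{Extension.} By (F1) there is $\eta=\eta(v)>0$ with the following property. If a complete metric $g$ has $\Ric\geq-1$ and unit balls of volume at least $2v$, and if $e^{-\eta}g\leq g'\leq e^{\eta}g$, then the unit balls of $g'$ have volume at least $v$. In particular, the flow given by (F2) satisfies (W), and hence (S), on some interval $[0,t_0]$ with $0<t_0\leq\tau$.

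Whenever (S) holds on $[0,t_0]$, apply (F2) to $g(t_0)$. This continues the flow to time $(1+\theta)t_0$, where $\theta=\min\{1,\theta_0/c,\eta/(8c)\}$. On the added interval we have $|\Rm|\leq2c/t_0\leq4c/t$, and therefore $e^{-\eta}g(t_0)\leq g(t)\leq e^{\eta}g(t_0)$. Thus (W) holds up to time $(1+\theta)t_0$, and (S) holds up to time $\min\{\tau,(1+\theta)t_0\}$. After finitely many steps, (S) holds on $[0,\tau]$.

\emph{Conclusion.} Undoing the scaling gives a flow on $[0,\tau/L]$ with $t|\Rm|\leq c$ and $\Ric\geq-L$, whose unit balls have volume at least $2vL^{-n/2}$. This proves (a$_t$) and (c$_t$). Corollary \ref{loss} gives (d$_t$), and it gives (b$_t$) on $[0,T]$ for a small enough $T=T(k,v_0)\leq\tau/L$. We also take $T\leq1/(3k)$, so that Lemma \ref{pinch} gives (e$_t$) for any $K\geq3(1+6c)$.
\end{proof}

\section{Conformal completion of large balls}\label{conformal}

This section holds in every dimension and does not involve the flow.

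\begin{lemm}\label{conf}
Let $(M^n,g)$ be complete and non-compact, and satisfy {\rm(a)}, {\rm(b)} and {\rm(c$'$)}. For all large $j$ there is a complete metric $g_j$ of bounded curvature on $B(b,2j)$ such that
\begin{itemize}
\item[(i)] $g_j=g$ on $B(b,j)$,
\item[(ii)] if $\Ric(g)\geq-\delta$ with $\delta\geq0$, then $\Ric(g_j)\geq-\delta-C/j$, with $C$ independent of $j$,
\item[(iii)] the unit balls of $g_j$ have volume at least $v_1=v_1(n,k,v_0)>0$.
\end{itemize}
\end{lemm}

\begin{proof}
Fix a smooth non-increasing function $\chi:\R\to[0,1]$ which equals $1$ on $(-\infty,1]$ and vanishes exactly on $[2,\infty)$. Put $u=\chi(\rho/j)$, and let $g_j=u^{-2}g$ on $\{u>0\}=B(b,2j)$. Then (i) holds. For large $j$ the function $u$ is smooth on $M$, and (c$'$) together with $\chi'\leq0$ gives
\[
|\nabla u|\leq C/j\leq1,\qquad
\nabla^2u=j^{-2}\chi''\,d\rho\otimes d\rho+j^{-1}\chi'\,\nabla^2\rho\geq-(C/j)\,g .
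\]
We have $|d\log u|_{g_j}=|\nabla u|_g\leq1$. So each $g_j$-bounded set lies in a compact set $\{u\geq\ep\}$, and $g_j$ is complete.

For a plane spanned by $g$-orthonormal vectors $e$ and $f$, the sectional curvatures of the two metrics are related by
\[
\sec_{g_j}(e,f)=u^2\sec_g(e,f)+u\bigl(\nabla^2u(e,e)+\nabla^2u(f,f)\bigr)-|\nabla u|^2 .
\]
The right side is bounded, because $u$ has compact support. Summing over an orthonormal basis of vectors $f$ perpendicular to $e$, and using $u\leq1$, gives (ii).

For (iii), let $a=u(x)>0$. On $B_g(x,a/2)$ we have $a/2\leq u\leq2a$. This ball is therefore contained in $B_{g_j}(x,1)$. By (F1), its $g_j$-volume is at least $(2a)^{-n}(a/2)^nv_0/C(n,k)$, which does not depend on $a$.
\end{proof}

\section{Applications}\label{appl}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{bc}, we may assume that $M$ is non-compact and (c$'$) holds. Apply that theorem, with constants $k+1$ and $v_1$, to the metrics $g_j$ of Lemma \ref{conf} for large $j$. We obtain flows $g_j(t)$ on a common interval $[0,T]$, where $T\leq1$ and $K$ depend only on $k$ and $v_0$.

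On any compact subset of $M$ we have $g_j(0)=g_0$ for large $j$. By (c$_t$) and (F5), the curvatures of $g_j(t)$ and all their derivatives are bounded on compact subsets of $M\times[0,T]$, uniformly for large $j$. Integrating the flow equation and applying the Arzel\`a--Ascoli theorem, we find a subsequence converging locally smoothly to a Ricci flow $g(t)$ on $M\times[0,T]$, with $g(0)=g_0$.

For each $r$ and all large $j$, (d$_t$) places $B_{g_j(t)}(b,r)$ inside the fixed precompact set $B_{g_0}(b,r+K)$. It follows that $g(t)$ is complete, and that distances and volumes of balls converge. So (a$_t$), (c$_t$) and (d$_t$) pass to the limit, as does (e$_t$) by Lemma \ref{conf}(ii). The unit balls of $g(t)$ have volume at least $v_1/2$. Corollary \ref{loss}(ii) improves this to (b$_t$), after decreasing $T$ by an amount depending only on $k$ and $v_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{limit}]
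By (b$_t$), (c$_t$) and (F3), a subsequence converges to a complete flow $(M,g(t),y)_{t\in(0,T]}$, which inherits the estimates. By (d$_t$), the quantity $e^{-Kt}d_t(p,q)$ is non-decreasing and bounded as $t\searrow0$. Its limit $d_0(p,q)$ satisfies
\begin{equation}\label{dzero}
d_0-K\sqrt t\leq d_t\leq e^{Kt}d_0 .
\end{equation}
Thus $d_0$ is a metric with the same bounded sets as $d_T$, and $d_t\to d_0$ uniformly on bounded sets. In particular $d_0$ is continuous on $M\times M$. Since also $d_T\leq e^{KT}d_0$, the metric $d_0$ induces the topology of $M$, and its closed balls are compact.

The inequalities \eqref{dzero} also hold on each $M_i$, with the initial distance in place of $d_0$. So on $M$ and on every $M_i$, the identity map distorts distances in the ball of radius $r$ about the base point, between times $0$ and $t$, by at most some $\ep(r,t)$. Here $\ep(r,t)$ is independent of $i$ and tends to $0$ with $t$. For fixed $t>0$, smooth convergence gives $(M_i,g_i(t),x_i)\to(M,d_t,y)$ in the pointed Gromov--Hausdorff sense. Letting first $i\to\infty$ and then $t\searrow0$, we obtain
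\[
(M_i,g_i,x_i)\to(M,d_0,y).
\]
By uniqueness of such limits \cite[Section 8.1]{BBI}, $(X,d_X,x)$ is isometric to $(M,d_0,y)$. Smooth structures in dimensions two and three are unique up to diffeomorphism (see \cite{Mo,Mu}), so this proves (i) and (ii).

If the diameters are bounded, then $M$ is compact. The embeddings $M\to M_i$ given by smooth convergence are then open and closed, and hence are diffeomorphisms. The same argument applies to every subsequence of the original sequence, which proves (iii).
\end{proof}

\begin{proof}[Proof of Corollary \ref{nonneg}]
By (e$_t$), $\Ric(g_i(t))\geq-K\delta_i$ for large $i$, so $\Ric(g(t))\geq0$. For $t>0$ the metric $g(t)$ is complete with bounded curvature. Three manifolds carrying such a metric are diffeomorphic to the stated quotients, by Hamilton \cite{Ha86} in the compact case and Shi \cite{Sh2} in the non-compact case.
\end{proof}

\appendix

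\section{The maximum principle}\label{app}

We say that $\Box F\geq G$ holds at a point \emph{in the barrier sense} if there is a smooth function $\bar F\geq F$ near that point, with $\bar F=F$ and $\Box\bar F\geq G$ at the point.

To obtain \eqref{evol}, use Hamilton's equation for $\Ric$ in an evolving orthonormal frame. In an eigenbasis with eigenvalues $\lambda_1,\lambda_2,\lambda_3$, the $(1,1)$ entry of $\Box\Ric$ is $\lambda_1(\lambda_2+\lambda_3)+(\lambda_2-\lambda_3)^2$. Extend a unit eigenvector to a unit field $e$, by radial parallel transport in space and by the evolving frame in time. Then $\Ric(e,e)$ is a barrier for $\lambda$ when the eigenvalue is $\lambda$, and $-\Ric(e,e)$ is a barrier for $-\nu$ when the eigenvalue is $\nu$.

The following lemma is standard.

\begin{lemm}\label{max}
Let $(M,g(t))_{t\in[t_0,t_1]}$ be a complete Ricci flow with bounded curvature. Let $F$ be a bounded continuous function with $F(\cdot,t_0)\geq0$. Suppose there is a constant $C\geq0$ such that $\Box F\geq CF$ in the barrier sense wherever $F<0$. Then $F\geq0$.
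\end{lemm}

\begin{proof}
There is a smooth proper function $f:M\to[1,\infty)$ with $|\Delta_{g(t)}f|$ uniformly bounded \cite[Chapter 12]{CCG}. For large $N$, the function $\phi=e^{Nt}f$ satisfies $\Box\phi>C\phi$. Let $\ep>0$. The function $F+\ep\phi$ is positive at time $t_0$ and outside a compact set. If it is not always positive, it has a first zero, where $F=-\ep\phi<0$. At that point a barrier $\bar F$ gives
\[
0\geq\Box(\bar F+\ep\phi)>C(F+\ep\phi)=0,
\]
which is impossible. Now let $\ep\to0$.
\end{proof}

\end{document}
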